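\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\roman{THEOREM}}
\newtheorem*{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\renewcommand\Im{\mathrm{Im\,}}
\renewcommand\Re{\mathrm{Re\,}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\diag}{diag}
\def\la{\lambda}
\def\L{{\mathcal L}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\f{{\mathbf f}}
\def\one{{\mathbf 1}}
\begin{document}

{\bf UDC 517.984.52}

\begin{center}
\Large\bf Optimal classes of potentials for $L_\mu\to L_\nu$ equiconvergence
of spectral decompositions of the Dirac system
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Let $\L_{P,U}$ be the Dirac operator in $\mathbb H=(L_2[0,\pi])^2$ corresponding to the differential expression
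\[
\ell_P(\y)=B\y'+P\y,\qquad
B=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\qquad
P(x)=\begin{pmatrix}p_1(x)&p_2(x)\\p_3(x)&p_4(x)\end{pmatrix},
\]
and the boundary conditions
\[
U(\y)=C\y(0)+D\y(\pi)=0 .
\]
Here $p_j\in L_1[0,\pi]$ are complex-valued and the $2\times4$ matrix $(C,D)$ has rank two. The domain consists of
the absolutely continuous $\y$ with $U(\y)=0$ and $\ell_P(\y)\in\mathbb H$.

Expansions in root functions of first order systems go back to G.~Birkhoff and R.~Langer \cite{BL}. For regular
boundary conditions, the Riesz basis property with brackets in $\mathbb H$ was proved by P.~Djakov and B.~Mityagin
\cite{DM1} for $P\in L_2$. The case $P\in L_1$ was treated by A.~M.~Savchuk and A.~A.~Shkalikov \cite{SavSh}, by
A.~A.~Lunyov and M.~M.~Malamud \cite{LM}, and by Savchuk and I.~V.~Sadovnichaya \cite{SS15}.

Our subject is the equiconvergence of the expansions for the perturbed and the free operator; the classical theory
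is surveyed by A.~Minkin \cite{Min}. Djakov and Mityagin \cite{DM2} proved uniform equiconvergence when $P$ and
the expanded function $\f$ lie in $L_2$ and one of them has additional logarithmic smoothness. Equiconvergence in
operator norms was studied for Hill operators in \cite{DM3} and, in the Hilbert space setting, for Dirac operators
in \cite{BKU}. The work closest to ours is that of Sadovnichaya \cite{Sad15,Sad16}; see also \cite{SS20}. She proved
equiconvergence in $L_\nu$ for each $\f\in L_\mu$ when $P\in L_\varkappa$, $\varkappa>1$ and
$1/\varkappa+1/\mu-1/\nu\le1$, with one triple of indices left out (Theorem~\ref{th:Sad} below). Savchuk
\cite{Sav18} studied the basis property in $L_\mu$ for summable potentials. That property implies equiconvergence
for each fixed $\f\in L_\mu$ when $1<\mu<\infty$ and $\nu\le\mu$, and we claim no novelty for this consequence.

We find, for every pair $(\mu,\nu)$ and all regular boundary conditions, exactly which rearrangement invariant spaces
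of potentials give equiconvergence. This decides every triple $(\varkappa,\mu,\nu)\in[1,\infty]^3$. For all good triples,
including the borderline ones, the convergence holds in operator norm, and even for the maximal function. At the triple
left out in \cite{Sad15} equiconvergence fails, and the sharp substitute is a Dini--Lipschitz condition. We also prove
pointwise equiconvergence for arbitrary $P,\f\in L_1$ outside a set of dimension at most $1/2$, and extend these
results to $n\times n$ systems. To the best of our knowledge these statements are new.

Let $J_{jk}$ be the minor formed by columns $j$ and $k$ of $(C,D)$.
\begin{Definition}
The conditions $U$ are called Birkhoff regular if $J_{14}J_{23}\ne0$.
\end{Definition}
From now on $U$ is regular. We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix,
$\|\cdot\|_\alpha$ for the $L_\alpha$ norm, and $\alpha'$ for the conjugate exponent. A vector or a matrix belongs to a
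function space if its entries do. We start with the free operator.

\begin{THEOREM}[\cite{SavSh}, Theorem 3.1]
The spectrum of $\L_{0,U}$ consists of the eigenvalues $\la^0_{2k}=\zeta_0+2k$ and $\la^0_{2k+1}=\zeta_1+2k$,
$k\in\mathbb Z$. Here $\Re\zeta_j\in(-1,1]$, and $e^{i\pi\zeta_0}$, $e^{i\pi\zeta_1}$ are the roots of
$J_{23}z^2-(J_{12}+J_{34})z-J_{14}$.
\end{THEOREM}

Fix $\eta\in[0,1)$ with $|\Re\zeta_j-\eta|<1$ for $j=0,1$, and put
\[
R_m=2m+1,\qquad a_m=\eta-R_m,\qquad b_m=\eta+R_m,\qquad \tau=|\Im\la| .
\]
Let $\Gamma_m$ be the boundary of the square $a_m\le\Re\la\le b_m$, $\tau\le R_m$, oriented \emph{clockwise}.
For $\theta>0$ we have
\begin{equation}\label{eq:cont}
\int_{\Gamma_m}e^{-\tau\theta}\,|d\la|\le\frac4\theta+4R_me^{-R_m\theta}\le\frac6\theta .
\end{equation}
Since the boundary conditions may couple the two endpoints, we use the distance on the circle
$\mathbb R/\pi\mathbb Z$ and the corresponding norm of matrix kernels:
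\[
d(x,t)=\min\{|x-t|,\pi-|x-t|\},\qquad \|\Phi\|_{(\la)}=\sup_{x,t}e^{\tau d(x,t)}|\Phi(x,t)| .
\]
Let $\Lambda=\diag(\beta_1,\beta_2)=\diag(1,-1)$, so that $B=-i\Lambda^{-1}$, and let $E(x)=e^{i\la\Lambda x}$. Let
$\Pi$ be the projection onto the coordinates with $\beta_j>0$ if $\Im\la\ge0$, and onto those with $\beta_j<0$ if
$\Im\la<0$. Put $\Pi'=I-\Pi$ and
\begin{equation}\label{eq:g}
g(x,t,\la)=i\Lambda E(x-t)\big(\Pi\,\one_{x>t}-\Pi'\,\one_{x\le t}\big).
\end{equation}

\begin{Proposition}\label{pr:G0}
There is $M=M(U)$ such that, for all large $m$ and $\la\in\Gamma_m$, the kernel $G_0(x,t,\la)$ of
$(\L_{0,U}-\la)^{-1}$ satisfies
\[
G_0=g+h,\qquad |h(x,t,\la)|\le Me^{-\tau(d(x,0)+d(t,0))},\qquad \|G_0\|_{(\la)}\le M .
\]
\end{Proposition}

The diagonal part $P_0=\diag(p_1,p_4)$ of the potential is removed by a standard substitution, as in
\cite{DM2,Sad15}. The matrix
\[
W(x)=\diag\Big(e^{-i\int_0^xp_1},\,e^{i\int_0^xp_4}\Big)
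\]
satisfies $BW'+P_0W=0$. Hence
\begin{equation}\label{eq:sim}
W^{-1}\L_{P,U}W=\L_{\wt P,\wt U},\qquad W^{-1}\L_{P_0,U}W=\L_{0,\wt U},
\end{equation}
where $\wt P=W^{-1}(P-P_0)W$, and the conditions $\wt U$, with matrix $(C,DW(\pi))$, are regular. So, unless stated
otherwise, we assume that
\begin{equation}\label{eq:off}
P=\begin{pmatrix}0&p_2\\p_3&0\end{pmatrix}\in L_1 .
\end{equation}
The Green function of $\L_{P,U}$ is known to be bounded away from the spectrum \cite{SS15}. We need a weighted
estimate. For kernels $\Phi,\Psi$, write $\Phi P\Psi$ for the kernel $\int_0^\pi\Phi(x,s)P(s)\Psi(s,t)\,ds$.

\begin{Proposition}\label{pr:G}
For large $m$ and $\la\in\Gamma_m$ the resolvent $(\L_{P,U}-\la)^{-1}$ exists. Its kernel $G$ satisfies
$G-G_0=-G_0PG$, and
\[
\varepsilon_m:=\sup_{k\ge m}\ \sup_{\la\in\Gamma_k}\|G-G_0\|_{(\la)}\longrightarrow0\qquad(m\to\infty).
\]
\end{Proposition}

For large $m$ and $\f\in L_1$ put
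\[
S_m\f(x)=\frac1{2\pi i}\int_{\Gamma_m}\int_0^\pi G(x,t,\la)\f(t)\,dt\,d\la ,
\]
and define $S_m^0$ in the same way from $G_0$. The eigenvalues of $\L_{P,U}$ satisfy $\la_n=\la_n^0+o(1)$
(\cite{SavSh}, Theorem 4.3). Therefore, for large $m$,
\[
S_m\f=\sum_{n=-2m}^{2m+1}\langle\f,\z_n\rangle\y_n ,
\]
where $\{\y_n\}$ are the root functions and $\{\z_n\}$ is the biorthogonal system. These are the partial sums
considered in \cite{Sad15}.

\begin{Definition}
Let $\mu,\nu\in[1,\infty]$. A space $X\subset L_1[0,\pi]$ is called $(\mu,\nu)$-admissible (for the given $U$) if
$\|S_m\f-S_m^0\f\|_\nu\to0$ for every $P\in X$ of the form \eqref{eq:off} and every $\f\in L_\mu$.
\end{Definition}

\begin{THEOREM}[\cite{Sad15,Sad16}]\label{th:Sad}
The space $L_\varkappa$ is $(\mu,\nu)$-admissible if $\varkappa>1$, $1/\varkappa+1/\mu-1/\nu\le1$ and
$(\varkappa,\mu,\nu)\ne(\infty,1,\infty)$.
\end{THEOREM}

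We shall not use this theorem. Let $p^*$ be the decreasing rearrangement of $|p|$. By a \emph{rearrangement invariant
space} we mean a Banach space $X$, with continuous embeddings $L_\infty\subset X\subset L_1$, in which $p\in X$ and
$q^*\le p^*$ imply $q\in X$ and $\|q\|_X\le\|p\|_X$. Examples are $L_\varkappa$, the space $L\log L$ with norm
$\int_0^\pi p^*(u)\log(2\pi/u)\,du$, and the weak space $L_{r,\infty}$, $1<r<\infty$, whose norm is equivalent to
$\sup u^{1/r}p^*(u)$; see \cite{BS}. For $\mu\le\nu$ define $r$ by $1/r=1-1/\mu+1/\nu$, and put
\[
X_{\mu,\nu}=\begin{cases}
L_1,& \nu<\mu\ \text{ or }\ 1<\mu=\nu<\infty,\\
L\log L,& \mu=\nu=1\ \text{ or }\ \mu=\nu=\infty,\\
L_{r,\infty},&1<\mu<\nu<\infty,\\
L_r,&1=\mu<\nu<\infty\ \text{ or }\ 1<\mu<\nu=\infty,\\
\{0\},&\mu=1,\ \nu=\infty .
\end{cases}
\]
Introduce the maximal deviation
\[
\Delta_m\f(x)=\sup_{k\ge m}|S_k\f(x)-S_k^0\f(x)| .
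\]
We can now state the main result.

\begin{Theorem}\label{th:main}
Let $U$ be any regular boundary conditions and let $\mu,\nu\in[1,\infty]$.

{\rm(a)} A rearrangement invariant space $X$ is $(\mu,\nu)$-admissible if and only if $X\subset X_{\mu,\nu}$.

{\rm(b)} Let $(\mu,\nu)\ne(1,\infty)$, and let $P$ lie in the closure of $L_\infty$ in $X_{\mu,\nu}$ (this closure
is all of $X_{\mu,\nu}$ unless $1<\mu<\nu<\infty$). Then
\begin{equation}\label{eq:max}
\|S_m-S_m^0\|_{L_\mu\to L_\nu}\le\sup_{\|\f\|_\mu\le1}\|\Delta_m\f\|_\nu\longrightarrow0 .
\end{equation}

{\rm(c)} The space $L_\varkappa$, $\varkappa\in[1,\infty]$, is $(\mu,\nu)$-admissible if and only if
\[
\frac1\varkappa+\frac1\mu-\frac1\nu\le1,\qquad
(\varkappa,\mu,\nu)\notin\{(\infty,1,\infty),\,(1,1,1),\,(1,\infty,\infty)\}.
\]
In that case \eqref{eq:max} holds for every $P\in L_\varkappa$.
\end{Theorem}

Thus no rearrangement invariant space gives uniform equiconvergence for all $\f\in L_1$. The next theorem
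shows how much smoothness is needed. Let $\omega\not\equiv0$ be a modulus of continuity, that is, a continuous,
nondecreasing, subadditive function with $\omega(0)=0$. Let $H^\omega$ be the space with norm
$\|p\|_\infty+\sup_{x\ne y}|p(x)-p(y)|/\omega(|x-y|)$.

\begin{Theorem}\label{th:DL}
The space $H^\omega$ is $(1,\infty)$-admissible if and only if
\begin{equation}\label{eq:DL}
\omega(\delta)\log(1/\delta)=O(1),\qquad\delta\to0 .
\end{equation}
Under \eqref{eq:DL}, uniform equiconvergence for all $\f\in L_1$ also holds if each entry of $P$ is the product of a
function in $H^\omega$ and a function of bounded variation.
\end{Theorem}

In particular, uniform equiconvergence fails for some continuous $P$ and some $\f\in L_1$. Pointwise equiconvergence
needs nothing beyond summability. Put
\begin{gather*}
I_\alpha p(x)=\int_0^\pi d(x,s)^{\alpha-1}|p(s)|\,ds,\\
\sigma_m\f(x)=\int_0^\pi e^{i\eta\Lambda(x-t)}\,\frac{\sin R_m(x-t)}{\pi(x-t)}\,\f(t)\,dt .
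\end{gather*}

\begin{Theorem}\label{th:ae}
Let $P,\f\in L_1$. Then $S_m\f(x)-S_m^0\f(x)\to0$ at every point where $I_{1/2}P$ and $I_{1/2}\f$ are finite, and
hence outside a set of Hausdorff dimension at most $1/2$. At such points of $(0,\pi)$ also
$S_m\f(x)-\sigma_m\f(x)\to0$. Moreover,
$\sup_{\|\f\|_1\le1}\|\Delta_m\f\|_{L_{1,\infty}}\to0$.
\end{Theorem}

By the Carleson--Hunt theorem \cite{Hunt}, the Dirichlet integrals $\sigma_m\f$ converge to $\f$ almost everywhere
if $\f\in L_\mu$, $\mu>1$. So the same is true of $S_m\f$, for every summable potential.

The matrices $W^{\pm1}$ are diagonal and absolutely continuous, so \eqref{eq:sim} gives the following.

\begin{Corollary}
For a general potential $P\in L_1$, the positive statements of Theorems \ref{th:main}--\ref{th:ae} about
$S_m-S_m^0$ hold with $S_m^0$ constructed from $\L_{P_0,U}$ and the contours chosen for $\wt U$. The
hypotheses are then imposed on $p_2$ and $p_3$ only.
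\end{Corollary}

Finally, consider $n\times n$ systems. Let $B=-i\Lambda^{-1}$, where $\Lambda=\diag(\beta_1,\dots,\beta_n)$, the
$\beta_j$ are real and nonzero, and both signs occur. Call $U$ regular if $C\Pi+D\Pi'$ and $C\Pi'+D\Pi$ are invertible.
Replace \eqref{eq:off} by the condition that $P\in L_1$ and $P_{jk}=0$ whenever $\beta_j=\beta_k$.

\begin{Theorem}\label{th:n}
For such a system there are $R_m\in[2m,2m+1]$ for which the lines $\Re\la=\pm R_m$ are uniformly separated from
the spectrum of $\L_{0,U}$. For any such choice, with $\eta=0$, Theorems \ref{th:main}--\ref{th:ae} remain true. In
the $j$-th component of $\sigma_m\f$ one replaces $R_m$ by $|\beta_j|R_m$.
\end{Theorem}

The plan of the proofs is as follows. As in \cite{DM2,Sad15}, we integrate the difference of the resolvents over
$\Gamma_m$. As in \cite{DM2}, the perturbation series converges because $G_0PG_0$ is small. Instead of estimating
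$L_\mu\to L_\nu$ norms for each $\la$, we keep the factor $e^{-\tau d(x,t)}$ and integrate in $\la$ first. This bounds
all the deviations by one positive bilinear operator (Propositions \ref{pr:maj} and \ref{pr:H}). For the converse we
use triangular potentials, for which the part of $S_m-S_m^0$ that is nonlinear in $P$ has a bounded kernel
(Proposition \ref{pr:low}). Below, $c$ denotes constants that do not depend on $m$, $\la$, $N$, the space variables or
$\f$.

\begin{proof}[Proof of Proposition \ref{pr:G0}]
By \eqref{eq:g}, $|g(x,t,\la)|\le ce^{-\tau|x-t|}$, and $\y=\int g(\cdot,t,\la)\f(t)\,dt$ solves $B\y'-\la\y=\f$ for
$\f\in L_1$. The matrix $Y(x)=E(x)\Pi+E(x-\pi)\Pi'$ is a fundamental matrix of the homogeneous equation, and
$|Y(x)|\le e^{-\tau d(x,0)}$. The matrix
\[
A(\la)=CY(0)+DY(\pi)=C\Pi+D\Pi'+CE(-\pi)\Pi'+DE(\pi)\Pi
\]
is singular exactly on the spectrum. It is continuous and $2$-periodic in each closed half-plane. As $\tau\to\infty$ it
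tends uniformly to $C\Pi+D\Pi'$, whose determinant is $J_{14}$ or $-J_{23}$. Hence $A^{-1}$ is bounded on $\Gamma_m$
uniformly in large $m$. Imposing the boundary conditions gives $G_0=g+h$ with
\begin{equation}\label{eq:h}
h(x,t,\la)=-Y(x)A(\la)^{-1}\big(Cg(0,t,\la)+Dg(\pi,t,\la)\big).
\end{equation}
This yields the bound for $h$. The bound for $G_0$ follows, since $d(x,t)$ exceeds neither $|x-t|$ nor
$d(x,0)+d(t,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:G}]
Let $J\subset[0,\pi]$ be an interval and $e(s)=\gamma e^{zs}$, where $\gamma,z\in\mathbb C$. If $p$ has bounded
variation, integration by parts gives
\begin{equation}\label{eq:parts}
\Big|\int_Jp\,e\,ds\Big|\le\frac1{|z|}\Big(2\|p\|_\infty\sup_J|e|+\int_J|e|\,|dp|\Big).
\end{equation}
By density, for every $p\in L_1$,
\begin{equation}\label{eq:RL}
\Big|\int_Jp\,e\,ds\Big|\le o(1)\sup_J|e|\qquad(|z|\to\infty),
\end{equation}
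uniformly in $J$ and $\gamma$.

Put $F=G_0PG_0$. The points $x$ and $t$ cut $[0,\pi]$ into at most three intervals $J$. By \eqref{eq:g} and
\eqref{eq:h}, on each of them the $j$-th column of $G_0(x,s)$ is a constant multiple of $e^{-i\la\beta_js}$, and the
$k$-th row of $G_0(s,t)$ is a constant multiple of $e^{i\la\beta_ks}$. So every entry of $F(x,t)$ is a sum of a
bounded number of integrals
\begin{equation}\label{eq:F}
\int_JP_{jk}(s)e(s)\,ds,\qquad z=i\la(\beta_k-\beta_j),\qquad |e(s)|\le M^2e^{-\tau(d(x,s)+d(s,t))}.
\end{equation}
By \eqref{eq:off}, only terms with $\beta_j\ne\beta_k$ occur. Thus \eqref{eq:RL} and the triangle inequality give
$\sup_{\la\in\Gamma_m}\|F\|_{(\la)}\to0$.

Let $T\Phi=G_0P\Phi$, so that $T^2\Phi=FP\Phi$. Both in the norm $\|\cdot\|_{(\la)}$ and in the plain supremum norm,
\[
\|T\|\le M\|P\|_1,\qquad \|T^2\|\le\|F\|_{(\la)}\|P\|_1\le\tfrac12
\]
for large $m$. Hence $(I+T)^{-1}=(I-T)(I-T^2)^{-1}$ is uniformly bounded in both norms, and likewise on bounded vector
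functions. The problem $\ell_P(\y)-\la\y=\f$, $U(\y)=0$ is equivalent to
$(I+T)\y=\int G_0(\cdot,t)\f(t)\,dt$. It is therefore uniquely solvable, with Green function $G=(I+T)^{-1}G_0$.
Finally,
\begin{equation}\label{eq:GG}
G-G_0=-G_0PG=-(I+T)^{-1}F ,
\end{equation}
which gives $\varepsilon_m\to0$.
\end{proof}

The operator $S_m-S_m^0$ has the kernel
\[
K_m(x,t)=\frac1{2\pi i}\int_{\Gamma_m}(G-G_0)(x,t,\la)\,d\la .
\]
For scalar functions $p,f\ge0$ and $N\ge0$ put
\[
H_N(p,f)(x)=\int_0^\pi\!\!\int_0^\pi\frac{e^{-N\rho}}{\rho}\,p(s)f(t)\,ds\,dt,\qquad\rho=d(x,s)+d(s,t).
\]

\begin{Proposition}\label{pr:maj}
For large $m$ and all $N\ge0$, $\f\in L_1$ and $x\in[0,\pi]$,
\begin{equation}\label{eq:maj}
\Delta_m\f(x)\le cN\varepsilon_m\|\f\|_1+cH_N(|P|,|\f|)(x).
\end{equation}
\end{Proposition}

\begin{proof}
Let $k\ge m$. The part of $\Gamma_k$ where $\tau<2N$ has length at most $16N$, and $|G-G_0|\le\varepsilon_m$ there.
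On the remaining part, \eqref{eq:GG} and $\|G\|_{(\la)}\le2M$ give
\[
|G-G_0|\le2M^2\int_0^\pi|P(s)|e^{-\tau\rho}ds\le2M^2\int_0^\pi|P(s)|e^{-N\rho}e^{-\tau\rho/2}ds .
\]
By \eqref{eq:cont},
$|K_k(x,t)|\le cN\varepsilon_m+c\int_0^\pi|P(s)|e^{-N\rho}\rho^{-1}ds$. The right side does not depend on $k$.
\end{proof}

The operator $H_0$ is comparable to the bilinear fractional integral of C.~Kenig and E.~Stein \cite{KS}, and the
device of splitting its kernel into two Riesz kernels is taken from that theory. We derive the bounds that we need.

\begin{Proposition}\label{pr:H}
Let $(\mu,\nu)\ne(1,\infty)$. Then
\begin{align}
\|H_0(p,f)\|_\nu&\le c\,\|p\|_{X_{\mu,\nu}}\|f\|_\mu,\label{eq:H0}\\
\|H_N(p,f)\|_\nu&\le \gamma_N\|p\|_\infty\|f\|_\mu,\label{eq:HN}
\end{align}
where $c$ and $\gamma_N$ do not depend on $p$ or $f$, and $\gamma_N\to0$ as $N\to\infty$.
\end{Proposition}

\begin{proof}
By duality, for \eqref{eq:H0} we must estimate
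\[
Q=\iiint\rho^{-1}p(s)f(t)\chi(x)\,ds\,dt\,dx,\qquad0\le\chi\in L_{\nu'} .
\]
Note that $\rho$ is at least each of the three mutual distances between $x$, $s$ and $t$.

1. Hilbert's inequality, applied on the two half-circles issuing from a point $y$, gives
\[
\iint\frac{u_1(y_1)u_2(y_2)}{d(y,y_1)+d(y,y_2)}\,dy_1dy_2\le c\|u_1\|_\alpha\|u_2\|_{\alpha'},\qquad1<\alpha<\infty .
\]
Any of $s,t,x$ may be taken as $y$. So $Q$ is bounded when one of $p,f,\chi$ is in $L_1$ and the other two are in
$L_\alpha$ and $L_{\alpha'}$. This proves \eqref{eq:H0} for $1<\mu=\nu<\infty$, for $1=\mu<\nu<\infty$ and for
$1<\mu<\nu=\infty$. If $\nu<\mu$, apply the first of these cases with an exponent in $(\nu,\mu)$.

2. For $0<\delta\le\pi/2$ we have
\begin{equation}\label{eq:log}
\int_0^\pi\frac{dt}{\delta+d(s,t)}=2\log\Big(1+\frac\pi{2\delta}\Big)\le2\log\frac\pi\delta .
\end{equation}
By the Hardy--Littlewood rearrangement inequality,
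\[
H_0(p,f)(x)\le2\|f\|_\infty\int_0^\pi p(s)\log\frac\pi{d(x,s)}\,ds\le2\|f\|_\infty\|p\|_{L\log L}.
\]
This is the case $\mu=\nu=\infty$. The case $\mu=\nu=1$ follows because $Q$ is symmetric in $f$ and $\chi$.

3. Let $1<\mu<\nu<\infty$. Choose $\alpha\in(1/\nu,1/\mu)$, and put $1/a=1/\mu-\alpha$ and $1/b=\alpha-1/\nu$.
Then $1/r+1/a+1/b=1$. We use O'Neil's form of the fractional integration theorem \cite{ON}: for $0<\gamma<1$ and
$1<q<1/\gamma$, the operator $I_\gamma$ is bounded from $L_q$ to the Lorentz space $L_{\tilde q,q}$, where
$1/\tilde q=1/q-\gamma$. Thus $I_\alpha:L_\mu\to L_{a,\mu}$ and $I_{1-\alpha}:L_{\nu'}\to L_{b,\nu'}\subset L_{b,\mu'}$.
Since $\rho^{-1}\le d(s,t)^{\alpha-1}d(x,s)^{-\alpha}$, the rearrangement and H\"older inequalities give
\begin{align*}
Q&\le\int_0^\pi p\cdot I_\alpha f\cdot I_{1-\alpha}\chi\,ds\\
&\le c\|p\|_{L_{r,\infty}}\int_0^\pi u^{1/a}(I_\alpha f)^*(u)\;u^{1/b}(I_{1-\alpha}\chi)^*(u)\,\frac{du}u
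\le c\|p\|_{L_{r,\infty}}\|f\|_\mu\|\chi\|_{\nu'} .
\end{align*}

4. From $\rho\ge d(x,t)$, $2\rho\ge d(x,t)+d(x,s)$ and \eqref{eq:log} we get
\[
\int_0^\pi\frac{e^{-N\rho}}\rho\,ds\le4e^{-Nd(x,t)}\log\frac\pi{d(x,t)} .
\]
The right side is a convolution kernel on the circle. As $N\to\infty$ it tends to zero in every $L_\alpha$ with
$\alpha<\infty$. Young's inequality gives \eqref{eq:HN}.
\end{proof}

We turn to lower bounds. Let $\Omega=[0,\pi/4]$. For $q\in L_1(\Omega)$ define $\check q(\pi/2-u)=q(u)$ for
$u\in\Omega$, and $\check q=0$ elsewhere on $[0,\pi]$. For $v,w\in\Omega$ put
\[
k_m[q](w,v)=\int_\Omega q(u)\,\frac{e^{ib_m\theta}-e^{ia_m\theta}}\theta\,du,\qquad\theta=2u+v+w .
\]
This kernel is continuous and bounded by $2R_m\|q\|_1$. We use the same symbol for the integral operator on $\Omega$.

\begin{Proposition}\label{pr:low}
Let a Banach space $X$, continuously embedded in $L_1$, be $(\mu,\nu)$-admissible. Then there is $c$ such that, for
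all $m$ and all $q$ with $\check q\in X$,
\begin{equation}\label{eq:low}
\|k_m[q]\|_{L_\mu(\Omega)\to L_\nu(\Omega)}\le c\|\check q\|_X .
\end{equation}
\end{Proposition}

\begin{proof}
Take $p_2=\check q$ and $p_3=0$. Since $g$ is diagonal, $P(s)g(s,s',\la)P(s')=0$. Iterating $G=G_0-G_0PG$ once, we
obtain
\[
G-G_0=-gPg-hPG_0-gPh+G_0PhPG .
\]
On the support of $P$ we have $d(s,0)\ge\pi/4$. By Propositions \ref{pr:G0} and \ref{pr:G}, each term containing $h$
is $O(e^{-\pi\tau/4})$. By \eqref{eq:cont}, these terms contribute $O(1)$ to $K_m$, uniformly in $m$, $x$ and $t$.

Let $x=\pi/2+w$ and $t=\pi/2+v$, with $v,w\in\Omega$. By \eqref{eq:g}, the $(1,2)$ entry of $-gPg$ equals
$\int_\Omega q(u)e^{i\la\theta}du$ for $\Im\la\ge0$, and vanishes for $\Im\la<0$. The upper half of $\Gamma_m$ runs
from $a_m$ to $b_m$. Hence
\[
(K_m)_{12}\Big(\frac\pi2+w,\frac\pi2+v\Big)=-\frac1{2\pi}k_m[q](w,v)+O(1),
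\]
where the bound in $O(1)$ may depend on $q$.

By admissibility and the Banach--Steinhaus theorem, the norms $\|S_m-S_m^0\|_{L_\mu\to L_\nu}$ are bounded. So
$\sup_m\|k_m[q]\|_{L_\mu\to L_\nu}<\infty$ for each $q$. The maps $\check q\mapsto k_m[q]$ are bounded and linear on
the closed subspace of $X$ of functions vanishing outside $[\pi/4,\pi/2]$. A second application of the
Banach--Steinhaus theorem gives \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Part} (b). Given $\delta>0$, write $P=P_1+P_2$ with $P_1\in L_\infty$ and $\|P_2\|_{X_{\mu,\nu}}<\delta$. Since
$H_N\le H_0$, estimates \eqref{eq:maj}--\eqref{eq:HN} give
\[
\sup_{\|\f\|_\mu\le1}\|\Delta_m\f\|_\nu\le c\big(N\varepsilon_m+\gamma_N\|P_1\|_\infty+\delta\big).
\]
Let $m\to\infty$, then $N\to\infty$, then $\delta\to0$.

\emph{Sufficiency in} (a). Only the case $1<\mu<\nu<\infty$, $P\in L_{r,\infty}$ remains. By \eqref{eq:maj} with $N=0$
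and \eqref{eq:H0}, the operators $S_m-S_m^0:L_\mu\to L_\nu$ are uniformly bounded. They tend to zero on the dense
subset $L_\infty\subset L_\mu$, by part (b) for the pair $(\infty,\nu)$.

\emph{Necessity in} (a). Let $X$ be admissible and $p\in X$, $p\ne0$. We show that $p\in X_{\mu,\nu}$; this is
trivial when $X_{\mu,\nu}=L_1$. Take $q(u)=p^*(u)e^{-2ib_mu}$, so that $\|\check q\|_X\le\|p\|_X$. Let
$\psi,\chi\ge0$ be bounded functions on $\Omega$. Apply $k_m[q]$ to $\psi(v)e^{-ib_mv}$ and integrate against
$\chi(w)e^{-ib_mw}$. The result is
\[
\int_{\Omega^3}p^*(u)\psi(v)\chi(w)\,\frac{1-e^{-2iR_m\theta}}\theta\,du\,dv\,dw .
\]
The function $p^*(u)/\theta$ is integrable on $\Omega^3$. So the Riemann--Lebesgue lemma and \eqref{eq:low} give
\begin{equation}\label{eq:test}
\int_{\Omega^3}\frac{p^*(u)\psi(v)\chi(w)}{2u+v+w}\,du\,dv\,dw\le c\|p\|_X\|\psi\|_\mu\|\chi\|_{\nu'} .
\end{equation}

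If $1<\mu<\nu<\infty$, take $\psi=\chi=\one_{[0,\delta]}$. The left side is at least $\delta^2p^*(\delta)/4$. Since
$2-1/\mu-1/\nu'=1/r$, the function $\delta^{1/r}p^*(\delta)$ is bounded, that is, $p\in L_{r,\infty}$.

In the remaining cases $\nu=\infty$ or $\mu=1$. Take $\chi$ or $\psi$, respectively, equal to
$\delta^{-1}\one_{[0,\delta]}$, and let $\delta\to0$. By monotone convergence and duality,
\[
V(v):=\int_\Omega\frac{p^*(u)}{2u+v}\,du\in L_r(\Omega).
\]
If $1<r<\infty$, then $V(v)\ge p^*(v)/3$ gives $p\in L_r$. If $r=1$, that is, $\mu=\nu\in\{1,\infty\}$, then
\[
\int_\Omega p^*(u)\log\Big(1+\frac\pi{8u}\Big)du=\int_\Omega V\,dv<\infty ,
\]
so $p\in L\log L$. If $r=\infty$, that is, $(\mu,\nu)=(1,\infty)$, we have a contradiction, because $V(v)\to\infty$
as $v\to0$.

\emph{Part} (c). The stated conditions say exactly that $L_\varkappa\subset X_{\mu,\nu}$. This embedding is
continuous and $L_\infty$ is dense in $L_\varkappa$, so part (b) applies.
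\end{proof}

\begin{proof}[Proof of Theorem \ref{th:DL}]
Assume \eqref{eq:DL}. Let an entry of $P$ be $\varphi\psi$, with $\varphi\in H^\omega$ and $\psi$ of bounded
variation. Let $\varphi_m$ be the piecewise linear interpolant of $\varphi$ with step $\pi/m$. Then
\[
\|\varphi_m\|_\infty\le c,\qquad\|\varphi_m'\|_\infty\le cm\,\omega(1/m),\qquad
\|\varphi-\varphi_m\|_\infty\le c\,\omega(1/m).
\]
For $\la\in\Gamma_m$ the exponentials in \eqref{eq:F} satisfy $|z|^{-1}\le c/m$, $|e|\le c$ and
$\int_J|e|\,ds\le c/(1+\tau)$. Apply \eqref{eq:parts} to $\varphi_m\psi$, and estimate the integral containing
$(\varphi-\varphi_m)\psi$ by absolute values. Together with \eqref{eq:GG} this gives
\[
\sup_{x,t}|G-G_0|\le c\sup_{x,t}|F|\le c\Big(\frac1m+\frac{\omega(1/m)}{1+\tau}\Big).
\]
Integrating over $\Gamma_m$, we get $\sup|K_m|\le c(1+\omega(1/m)\log m)\le c$. So the operators
$S_m-S_m^0:L_1\to L_\infty$ are uniformly bounded. They tend to zero on the dense subset $L_2$, by Theorem
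\ref{th:main} for the triple $(2,2,\infty)$.

Conversely, let $H^\omega$ be admissible. Write $R=R_m$ and take
\[
q(u)=e^{-2i\eta u}\Big(\frac\pi4-u\Big)\sin2Ru .
\]
This function vanishes at both ends of $\Omega$, so $|\check q(x)-\check q(y)|\le c\min\{1,R|x-y|\}$. Monotonicity and
subadditivity give $\min\{1,R\delta\}\,\omega(1/R)\le2\omega(\delta)$. Hence
$\|\check q\|_{H^\omega}\le c/\omega(1/R)$. The kernel $k_m[q]$ is continuous, so
\[
\|k_m[q]\|_{L_1\to L_\infty}\ge|k_m[q](0,0)|=\int_\Omega\Big(\frac\pi4-u\Big)\frac{\sin^22Ru}u\,du
=\frac\pi8\log R+O(1).
\]
By \eqref{eq:low}, $\omega(1/R_m)\log R_m$ is bounded. Since $\omega$ is monotone, \eqref{eq:DL} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ae}]
Since $\rho\ge d(x,s)^{1/2}d(x,t)^{1/2}$, we have
\begin{equation}\label{eq:prod}
H_0(|P|,|\f|)\le I_{1/2}P\cdot I_{1/2}\f .
\end{equation}
If both factors are finite at $x$, then $H_N(|P|,|\f|)(x)\to0$ as $N\to\infty$, by dominated convergence. Letting
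$m\to\infty$ and then $N\to\infty$ in \eqref{eq:maj} gives $\Delta_m\f(x)\to0$.

Suppose that for some $p\in L_1$ the Borel set $\{I_{1/2}p=\infty\}$ had dimension greater than $1/2$. By Frostman's
lemma it would carry a probability measure $\sigma$ with $\sup_s\int d(x,s)^{-1/2}d\sigma(x)<\infty$. Then
$\int I_{1/2}p\,d\sigma<\infty$ by Fubini's theorem, a contradiction.

By \eqref{eq:g}, the kernel of $\sigma_m$ is $\frac1{2\pi i}\int_{\Gamma_m}g\,d\la$. By \eqref{eq:h}, each entry of
$h(x,t,\la)$ is an exponential in $t$ with $z=-i\la\beta_j$, bounded by $Me^{-\tau d(x,0)}$. Therefore \eqref{eq:RL}
and \eqref{eq:cont} give $|S_m^0\f(x)-\sigma_m\f(x)|\le o(1)/d(x,0)$ for $x\in(0,\pi)$.

Finally, $I_{1/2}$ is bounded from $L_1$ to $L_{2,\infty}$. So \eqref{eq:prod} gives
$\|H_0(p,f)\|_{L_{1,\infty}}\le c\|p\|_1\|f\|_1$. Repeat the proof of Theorem \ref{th:main}(b), using this estimate
for $P_2$ and \eqref{eq:HN} with $\mu=\nu=1$ for $P_1$.
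\end{proof}

\begin{proof}[Proof of Theorem \ref{th:n}]
Redefine $\tau=|\Im\la|\min_j|\beta_j|$. This changes \eqref{eq:cont} and the estimates of lengths only by constant
factors. The formulas for $g$, $Y$, $A$ and $h$ are unchanged.

Periodicity was used only to bound $A^{-1}$, and is replaced by the following argument. In each half-plane $A$ is
bounded, and $\det A$ is a finite linear combination of functions $e^{i\la\xi}$, $\xi\in\mathbb R$, which tends
uniformly to a nonzero constant as $\tau\to\infty$. So the spectrum lies in a horizontal strip. The real translates of
$\det A$ form a precompact family of entire functions, and no limit function vanishes identically. By Hurwitz's
theorem, the number of eigenvalues in a vertical strip of unit width is bounded, which gives the numbers $R_m$. By the
same theorem, $|\det A|$ is bounded below on any set at positive distance from the spectrum. Hence $A^{-1}$ is
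uniformly bounded on $\Gamma_m$ for large $m$.

The proofs of Propositions \ref{pr:G0}--\ref{pr:H} and of all the positive statements now apply as written.

In Proposition \ref{pr:low}, choose $j,k$ with $\beta_j>0>\beta_k$, and let $P_{jk}=\check q$ be the only nonzero
entry of $P$. Again $P(s)g(s,s',\la)P(s')=0$. The $(j,k)$ entry of $K_m$ is
$-\frac{\beta_j|\beta_k|}{2\pi}k_m[q]+O(1)$, where now
\[
\theta=\beta_j(u+w)+|\beta_k|(u+v).
\]
Modulate the three test functions by the corresponding factors of $e^{-ib_m\theta}$. Since $\theta$ is comparable to
$2u+v+w$, we obtain \eqref{eq:test} again. In the proof of Theorem \ref{th:DL}, replace $\sin2Ru$ by
$\sin\big((\beta_j+|\beta_k|)Ru\big)$. This changes only the constant in front of $\log R$.
\end{proof}

\end{document}
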